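\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cN}{\mathscr N}
\newcommand{\cO}{\mathscr O}
\newcommand{\cT}{\mathscr T}
\newcommand{\bH}{\mathbb H}
\newcommand{\bU}{\mathbb U}
\newcommand{\bV}{\mathbb V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\van}{\mathrm{van}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dra}{\dashrightarrow}
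\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sev}{Sev}
\DeclareMathOperator{\PGL}{PGL}

\title{Severi varieties: monodromy and Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be any irreducible component of the variety of integral curves of geometric genus $g\ge5$ on a K3 or abelian surface. We prove that the monodromy on the variable part of the cohomology of the normalized curves is as large as possible, up to Zariski closure, provided these curves are neither trigonal nor plane quintics. For $g\ge8$, the proviso is automatic on abelian surfaces and on K3 surfaces of Picard number~$1$. We also show, on an arbitrary surface, that the fixed part of a complete family of immersed curves with sufficiently large characteristic series is the Albanese variety of a cover of the surface.
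\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a smooth complex projective surface. The {\sf Severi variety} $\Sev_g(S)$ is the locally closed subset of the Hilbert scheme of $S$ whose points are the integral curves of geometric genus~$g$. Let $\Sigma$ be one of its irreducible components and let $C$ be the normalization of a general member of~$\Sigma$. The fundamental group of a dense open subset of $\Sigma$ acts on $H^1(C,\Q)$. We write
\begin{equation*}
G\subset \Sp(H^1(C,\Q))
\end{equation*}
for the neutral component of the Zariski closure of its image.

When $\Sigma$ consists of smooth very ample curves, $G$ is known. Its space of invariants is $H^1(S,\Q)$ and it acts on the orthogonal complement as the full symplectic group (\cite[Th\'eor\`eme~5.10]{weil}). The Jacobian of a very general member is therefore isogenous to the product of $\Alb(S)$ with an abelian variety whose only endomorphisms are the multiplications by integers. This is Severi's theorem, in the form proved by Ciliberto and van der Geer (\cite{cvg}). The proof rests on Lefschetz pencils and on the irreducibility of the dual variety.

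We are interested in extending these statements to singular curves. An arbitrary component $\Sigma$ need not contain any pencils, and little is known about its boundary. For K3 surfaces, irreducibility theorems are available for the primitive class on a general surface (\cite{blc}), and components with as many moduli as possible were constructed by degeneration in~\cite{cfgk,cg}. We know of no earlier determination of $G$ that applies to arbitrary components.

The first half of the classical statement has to be modified. Curves on a Kummer surface that come from the abelian surface have a constant factor in their Jacobians, although the Kummer surface is regular. Once such covers are taken into account, we obtain the following.

\begin{theo}\label{main}
Let $S$ be a projective K3 or abelian surface and let $\Sigma$ be an irreducible component of $\Sev_g(S)$, with $g\ge3$. There is a dominant rational map $S'\dra S$ from a K3 or abelian surface, through which $C\to S$ factors, such that
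\begin{equation*}
H^1(C,\Q)^G=H^1(S',\Q).
\end{equation*}
Let $H^1(C,\Q)_\van$ be the orthogonal complement of this subspace.
\begin{enumerate}
\item[\rm(a)] If $g\ge5$ and $C$ is neither trigonal nor a plane quintic, then
\begin{equation*}
G=\Sp(H^1(C,\Q)_\van).
\end{equation*}
\item[\rm(b)] If $g\ge8$ and $C$ is trigonal, one can take for $S'$ an elliptic K3 surface of which $C$ is a trisection. This does not happen when $S$ is an abelian surface or has Picard number~$1$.
\end{enumerate}
\end{theo}

No genericity is required of the surface, and there is no condition on the class of the curves or on the number of their singular points.

\begin{coro}\label{cor:simple}
Under the assumptions of Theorem~\textup{\ref{main}(a)}, the Jacobian of the normalization of a very general member of $\Sigma$ is isogenous to $\Alb(S')\times P$, where $\End(P)=\Z$. If $S$ is a K3 surface of Picard number at most $16$, then $\Alb(S')=0$.

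In particular, if $S$ is a K3 surface of Picard number $1$ and $g\ge8$, then $G=\Sp_{2g}$ for every component of $\Sev_g(S)$, and the very general Jacobian has endomorphism ring $\Z$.
\end{coro}

\begin{rema}
In the cases left out of Theorem~\ref{main}(a), that is, genus $3$ or $4$, trigonal curves, and plane quintics, we only prove that $G_\R$ is a product of symplectic groups (Proposition~\ref{prop:product}). We do not decide whether it can then have several factors. This does occur in genus~$2$ (Remark~\ref{rem:conics}).
\end{rema}

The description of the invariants is a special case of a result that holds on all surfaces. The terms used in its statement are defined in Section~\ref{sec:families}. Every generically reduced component of a Severi variety of nodal curves is a complete family in our sense.

\begin{theo}\label{fixed}
Let $S$ be a smooth projective surface. Consider a complete family of immersed curves on $S$, of dimension at least $3$. Assume that its characteristic series either is not composed with a rational pencil or is the canonical series. After a generically finite base change, the flat part of the Hodge bundle is constant and equal to $H^0(S',\Omega^1_{S'})$, where $S'\dra S$ is the Stein factorization of the family. In particular,
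\begin{equation*}
H^1(C,\Q)^G=H^1(S',\Q).
\end{equation*}
\end{theo}

The flat part thus has finite monodromy, which is not true for arbitrary families of curves (\cite{cd}). The Lefschetz theorems of Nori (\cite{nori}) and Koll\'ar (\cite{kollar}) say that a sufficiently mobile curve carries the fundamental group of a cover of~$S$. Theorem~\ref{fixed} goes in the other direction: every invariant class on the curve comes from such a cover.

Our proofs use no vanishing cycles. They start from the fact that all Kodaira--Spencer classes of the family are multiples of a single class $e$, that of the conormal sequence of the curve. Completeness implies that a flat form annihilates $e$, so that it lifts to a form along the curve with values in~$\Omega^1_S$. These lifts fit together into a closed form, which descends to $S'$.

When $K_S$ is trivial, $e$ defines a cubic form on $H^0(C,K_C)$, the cubic of Donagi and Markman (\cite{dm}). Its symmetry, together with Cartan's theorem on prolongations, shows that $G_\R$ is a product of symplectic groups. The main difficulty is to exclude several factors. For Lagrangian fibrations of compact hyperk\"ahler manifolds, Voisin derived irreducibility of the monodromy from the cohomology of the total space (\cite[Lemma~5.5]{voisin}; see also~\cite{bakker}), but we have no such compactification here. We observe instead that, by Petri's theorem, a splitting of the cubic splits the class $e$ itself. A Castelnuovo--de Franchis argument then makes $C$ a ramified cover of a curve of genus at least $g/2$, and this leads to a contradiction.

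Section~\ref{sec:families} sets up the infinitesimal theory and Section~\ref{sec:fixed} contains the proof of Theorem~\ref{fixed}. We compute the monodromy in Section~\ref{sec:monodromy}. In Section~\ref{sec:trigonal}, we study trigonal curves and finish the proofs of Theorem~\ref{main} and Corollary~\ref{cor:simple}.

\section{Complete families of curves}\label{sec:families}

All varieties are defined over $\CC$. When a curve $C$ is fixed, we write $K$ for its canonical bundle and omit $C$ from the notation for cohomology groups.

\subsection{The characteristic series}

A {\sf family of immersed curves} on a smooth projective surface $S$ is a diagram
\begin{equation*}
B\xleftarrow{\ p\ }\cC\xrightarrow{\ F\ }S,
\end{equation*}
where $B$ is a smooth irreducible variety of dimension $n\ge2$, the morphism $p$ is smooth and projective with connected fibers $C_b$ of dimension~$1$, and $F$ is a dominant morphism whose restrictions $f_b\colon C_b\to S$ are unramified. To {\sf shrink} $B$ will mean to replace it with an irreducible variety \'etale over it.

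The {\sf Stein factorization} of the family is a smooth projective surface $S'$ whose function field is the algebraic closure of $\CC(S)$ in $\CC(\cC)$. The rational map $F'\colon\cC\dra S'$ has irreducible general fibers. It is defined in codimension~$1$, hence becomes a morphism over a dense open subset of~$B$.

Let $\cE\subset\Omega^1_\cC$ be the saturation of $F^*\Omega^1_S$. It is a subbundle outside a subset of codimension~$2$, hence everywhere after shrinking $B$. It surjects onto $\Omega^1_{\cC/B}$ and the kernel $\cN^{-1}$ is a line subbundle of~$p^*\Omega^1_B$. On a fiber $C=C_b$, we get a commutative diagram with exact rows
\begin{equation}\label{diag}
\vcenter{\xymatrix@R=5mm{
0\ar[r]&N^{-1}\ar[r]\ar[d]&E\ar[r]\ar[d]&K\ar[r]\ar@{=}[d]&0\\
0\ar[r]&T_{B,b}^\vee\otimes\cO_C\ar[r]&\Omega^1_\cC|_C\ar[r]&K\ar[r]&0.
}}
\end{equation}
The line bundle $N$ is the subsheaf of the normal bundle of $f_b$ generated by the infinitesimal deformations coming from $T_{B,b}$.

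\begin{defi}
The family is {\sf complete} if the map $T_{B,b}\to H^0(N)$ is bijective for $b$ general. We call $|N|$ its {\sf characteristic series}. We say that it is {\sf composed with a rational pencil} if the image of the morphism it defines is a rational curve.
\end{defi}

From now on, the family is complete and we shrink $B$ so that $T_{B,b}=H^0(N)$ for all~$b$. Since $n\ge2$, the degree of $N$ is positive. Let
\begin{equation*}
e\in H^1(K^{-1}\otimes N^{-1})=H^0(K^2\otimes N)^\vee
\end{equation*}
be the class of the top row of~\eqref{diag}. The diagram shows that the Kodaira--Spencer map is
\begin{equation}\label{ks}
\kappa\colon H^0(N)\lra H^1(K^{-1}),\qquad \kappa(w)=we.
\end{equation}

For $x\in C$, let $\eta_x\in H^0(N)^\vee$ be the evaluation at $x$, defined up to a scalar. If $F$ is a submersion at $x$, the tangent space at $x$ to the fiber of $F$ is the annihilator of~$E_x$. Hence
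\begin{equation}\label{hyperplane}
dp\bigl(\Ker(dF_x)\bigr)=\Ker(\eta_x).
\end{equation}

\subsection{The variation of Hodge structure}\label{sec:vhs}

Set $\bH:=R^1p_*\Q$ and let $\nabla$ be the Gauss--Manin connection. By~\eqref{ks} and Griffiths' formula, for a suitable normalization of the intersection form, we have
\begin{equation}\label{griffiths}
\langle\nabla_w\alpha,\beta\rangle=e(w\alpha\beta)
\end{equation}
for all $w\in H^0(N)$ and all local sections $\alpha,\beta$ of the Hodge bundle $p_*\Omega^1_{\cC/B}$.

The local flat sections of $\bH_\CC$ that are everywhere of type $(1,0)$ form, by analytic continuation, a local system $\bU$. We call it the {\sf flat part} of the Hodge bundle.

We shrink $B$ so that the Zariski closure $G$ of the monodromy group is connected. We will use the following results of Deligne (\cite[Sections~4.1 and~4.2]{hodge}).
\begin{itemize}
\item The group $G$ is semisimple.
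\item In any tensor construction on $\bH$, the $G$-invariants form a constant Hodge substructure.
\item An invariant class of type $(1,0)$ in $H^1(C,\CC)$ is the restriction of a regular $1$-form on a smooth compactification of $\cC$.
\end{itemize}

\subsection{K3 and abelian surfaces}\label{sec:k3}

Let $S$ be a K3 or abelian surface, with symplectic form~$\omega$, and let $\Sigma$ be a component of $\Sev_g(S)$, with $g\ge3$. Then $\Sigma$ has dimension $g$ and its general member is immersed (\cite[Section~4]{ds}). Normalizing the universal curve over a dense open subset $B$ of $\Sigma$, we obtain a family of immersed curves.

The form $\omega$ identifies the normal bundle of $f_b$ with $K$. The map $T_{B,b}\to H^0(K)$ is injective for $b$ general, hence bijective. The family is therefore complete and $N=K$. Since $K$ is globally generated, $F$ is a submersion.

\begin{lemm}\label{lem:stein}
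In this situation, the minimal model of $S'$ is a K3 or abelian surface.
\end{lemm}

\begin{proof}
The pullback $\omega'$ of $\omega$ is a nonzero regular $2$-form on $S'$. We may assume that $S'$ is minimal, so that $K_{S'}$ is nef, and that $F'$ is a morphism. The form $F'^*\omega'=F^*\omega$ vanishes nowhere. Therefore $F'$ is a submersion and the curve $C':=F'(C_b)$ avoids the divisor of~$\omega'$. This gives $K_{S'}\cdot C'=0$ and, by adjunction, $C'^2\ge2g-2>0$. By the Hodge index theorem, $K_{S'}$ is numerically trivial. Being effective, it is trivial.
\end{proof}

\begin{lemm}\label{lem:bb}
In the same situation, $\dim\Ker(\kappa)\le2$ for $b$ general.
\end{lemm}

\begin{proof}
Shrink $B$ so that the family has a level structure and $\kappa$ has constant rank. Over the fiber through $b$ of the moduli map, the family of curves is trivial. The morphism $f_b\colon C_b\to S$ thus moves, with fixed source, in a family of dimension $\dim\Ker(\kappa)$. If this dimension is at least~$3$, then for any $x\in C_b$, the morphism still moves when the image of $x$ is fixed. By Mori's bend-and-break lemma (\cite[Proposition~3.1]{debarre}), a rational curve passes through $f_b(x)$. This is impossible for $b$ and $x$ general, because $S$ is not uniruled.
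\end{proof}

\section{The fixed part}\label{sec:fixed}

In this section, $S$ is any smooth projective surface and the family satisfies the hypotheses of Theorem~\ref{fixed}.

\subsection{Lifting flat forms}

The next lemma is due to Green (\cite[Section~4.b]{green}). We include a proof.

\begin{lemm}\label{lem:green}
If the base point free series $|N|$ is not composed with a rational pencil, the multiplication $H^0(N)\otimes H^0(K)\to H^0(N\otimes K)$ is surjective.
\end{lemm}

\begin{proof}
Let $Q$ be the cokernel of $N^{-1}\to H^0(N)^\vee\otimes\cO_C$. By Serre duality, the cokernel of the multiplication is dual to $H^0(Q)/H^0(N)^\vee$. We must therefore show $h^0(Q)\le n$.

Let $\Gamma$ be the normalization of the image of $C$ and let $\pi\colon C\to\Gamma$ be the induced map. We have $N=\pi^*M$ and $H^0(N)=H^0(\Gamma,M)$. Choose general points $y_1,\dots,y_{n-2}$ of $\Gamma$ and set $D_i:=\pi^*y_i$. By the general position theorem, $|M(-\sum y_i)|$ is a base point free pencil. Projection from these points gives an exact sequence (\cite[Section~1.4]{lazarsfeld})
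\begin{equation*}
0\lra\bigoplus_{i=1}^{n-2}\cO_C(D_i)\lra Q\lra N\bigl(-\textstyle\sum D_i\bigr)\lra0,
\end{equation*}
whose last term has a $2$-dimensional space of sections.

If $u\in H^0(\cO_C(D_i))$ and $s$ is a nonzero section of $M(-y_i)$, then $us\in H^0(N)=H^0(\Gamma,M)$. Hence $u$ is a function on $\Gamma$ with at most one simple pole. Since $\Gamma$ is not rational, $u$ is constant. We conclude that $h^0(Q)\le(n-2)+2$.
\end{proof}

\begin{lemm}\label{lem:lift}
For $b$ general, every $\alpha\in\bU_b$ satisfies $\alpha e=0$ in $H^1(N^{-1})$.
\end{lemm}

\begin{proof}
By~\eqref{griffiths}, the linear form $\alpha e$ on $H^0(N\otimes K)$ vanishes on $H^0(N)\cdot H^0(K)$. By Lemma~\ref{lem:green}, the only case left is when $N=K$ and the general fiber is hyperelliptic. Then $\alpha e=\kappa(\alpha)$ is tangent to the hyperelliptic locus, so it vanishes on the antiinvariant quadratic differentials. It also vanishes on the invariant ones, since these form the space $H^0(K)\cdot H^0(K)$.
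\end{proof}

\begin{prop}\label{prop:closed}
Let $\Delta\subset B$ be a ball. Every section $\alpha$ of $\bU$ over $\Delta$ lifts uniquely to a holomorphic section $\tilde\alpha$ of $\cE$ over $p^{-1}(\Delta)$. The $1$-form $\tilde\alpha$ is closed.
\end{prop}

\begin{proof}
Since $N$ has positive degree, there is an exact sequence
\begin{equation}\label{push}
0\lra p_*\cE\lra p_*\Omega^1_{\cC/B}\xrightarrow{\ e\ }R^1p_*\cN^{-1},
\end{equation}
and the last sheaf is locally free and commutes with base change. The first assertion follows from Lemma~\ref{lem:lift}.

Integrate $\alpha$ along the fibers, starting from a local section of $p$. Since the periods of $\alpha$ are constant, the differential of this multivalued function is a closed holomorphic form $\hat\alpha$ that restricts to $\alpha$ on the fibers. We then have $\tilde\alpha=\hat\alpha+p^*\nu$ for a holomorphic $1$-form $\nu$ on the base, so that
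\begin{equation*}
d\tilde\alpha=p^*d\nu.
\end{equation*}
Where $F$ is a submersion, $\tilde\alpha$ restricts to zero on the fibers of $F$, and so does $d\tilde\alpha$. By~\eqref{hyperplane}, the form $(d\nu)_b$ vanishes on $\Ker(\eta_x)$ for $x$ general in $C_b$. In other words, $(d\nu)_b\wedge\eta_x=0$. The forms $\eta_x$ span $T_{B,b}^\vee$, whose dimension is at least~$3$. Hence $d\nu=0$.
\end{proof}

\subsection{Descent to the Stein factorization}

\begin{proof}[Proof of Theorem~\textup{\ref{fixed}}]
Choose dense open subsets $\cC_0\subset\cC$ and $S'_0\subset S'$ such that $S'_0\to S$ is \'etale and $F'\colon\cC_0\to S'_0$ is smooth and topologically locally trivial, with connected fibers. Let $\Phi$ be one of these fibers and let
\begin{equation*}
q_1,q_2\colon\cC_0\times_B\Phi\lra\cC_0
\end{equation*}
be the projections. Their source is irreducible. By~\eqref{hyperplane}, the image of the tangent space to $\Phi$ in $H^0(N)$ is nonzero, hence $F'\circ q_1$ is dominant.

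We first show that $\bU$ is constant. A closed section of $F'^*\Omega^1_{S'}$ on $\cC_0$ is locally the pullback of a form on $S'$. Proposition~\ref{prop:closed} therefore gives an injection
\begin{equation*}
p^{-1}\bU\hookrightarrow F'^{-1}\Omega^1_{S'}
\end{equation*}
of sheaves of vector spaces for the analytic topology on $\cC_0$. The target is constant along the fibers of~$F'$, hence so is $p^{-1}\bU$. Thus $p^{-1}\bU=F'^{-1}\bU'$ for a local system $\bU'$ on $S'_0$.

Since $p\circ q_1=p\circ q_2$ and $q_2$ maps into $\Phi$, the pullback of $\bU'$ by $F'\circ q_1$ is constant. A dominant morphism of smooth irreducible varieties induces a map on fundamental groups whose image has finite index. Hence $\bU'$ has finite monodromy. So does $\bU$, because $\pi_1(\cC_0)\to\pi_1(B)$ is surjective. As $G$ is connected, $\bU$ is constant.

Let now $\alpha$ be a global section of $\bU$. It is the restriction of a regular form $\hat\alpha$ on a smooth compactification of $\cC$. In particular, $\alpha$ is algebraic and, by~\eqref{push}, so is its lift $\tilde\alpha$. Since $\tilde\alpha$ is closed and the fibers of $F'$ are connected, we have $\tilde\alpha=F'^*\zeta$ for a rational $1$-form $\zeta$ on $S'$. The difference $\tilde\alpha-\hat\alpha$ comes from $B$, and $q_2^*\tilde\alpha=0$. We obtain
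\begin{equation*}
(F'\circ q_1)^*\zeta=q_1^*\tilde\alpha-q_2^*\tilde\alpha=q_1^*\hat\alpha-q_2^*\hat\alpha.
\end{equation*}
The right side is regular on any smooth projective model of $\cC_0\times_B\Phi$. Restricting to a general complete intersection surface in this model and taking the trace to $S'$, we see that $\zeta$ is regular.

Conversely, any $\zeta\in H^0(S',\Omega^1_{S'})$ restricts to a section of $\bU$. If this section vanishes, then $F'^*\zeta=0$ by the uniqueness in Proposition~\ref{prop:closed}, hence $\zeta=0$. This proves $\bU=H^0(S',\Omega^1_{S'})$.

Finally, $H^1(C,\Q)^G$ is a constant Hodge substructure. Its part of type $(1,0)$ is therefore $\bU$, and the last assertion follows.
\end{proof}

For curves with few nodes, no cover is needed. The numerical bound below is Nori's (\cite{nori}).

\begin{coro}
In Theorem~\textup{\ref{fixed}}, assume that $f_b$ is the normalization of a curve $\bar C$ with $\delta$ nodes and no other singularities, and that $N$ is the whole normal bundle of $f_b$. If $\bar C^2>4\delta$, then $H^1(C,\Q)^G=H^1(S,\Q)$.
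\end{coro}

\begin{proof}
We may assume that $\mu\colon S'\to S$ and $F'$ are morphisms. Since $F$ is a submersion, $\mu$ is \'etale along $C':=F'(C_b)$. Hence $C'^2\ge\deg(N)=\bar C^2-2\delta$. The Hodge index theorem gives
\begin{equation*}
(\bar C^2)^2=(\mu^*\bar C\cdot C')^2\ge\deg(\mu)\,\bar C^2\,(\bar C^2-2\delta),
\end{equation*}
and therefore $\deg(\mu)<2$.
\end{proof}

\section{Monodromy on K3 and abelian surfaces}\label{sec:monodromy}

We return to the situation of Section~\ref{sec:k3}. The tangent bundle of $B$ is identified with the Hodge bundle, and Theorem~\ref{fixed} applies. Let $\bV\subset\bH$ be the orthogonal complement of $H^1(S',\Q)$. Its Hodge bundle has no nonzero flat subbundle.

\subsection{The cubic form}

Formula~\eqref{griffiths} now reads
\begin{equation}\label{cubic}
\langle\nabla_\alpha\beta,\gamma\rangle=c(\alpha,\beta,\gamma),\qquad\text{where}\quad c(\alpha,\beta,\gamma):=e(\alpha\beta\gamma).
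\end{equation}
The trilinear form $c$ on $H^0(K)$ is symmetric.

The {\sf first prolongation} of a Lie algebra $\fg\subset\mathfrak{gl}(W)$ is the space of linear maps $\Theta\colon W\to\fg$ such that $\Theta(u)v=\Theta(v)u$ for all $u,v\in W$. We need the following case of Cartan's classification (see~\cite{kn}): \emph{if a complex semisimple Lie algebra $\fg\subset\mathfrak{gl}(W)$ acts irreducibly and has nonzero first prolongation, it is $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$.}

\begin{prop}\label{prop:product}
There is an orthogonal decomposition $\bV_\R=\bV_1\oplus\dots\oplus\bV_r$ into nonzero real variations of Hodge structure such that
\begin{equation*}
G_\R=\Sp(\bV_{1,b})\times\dots\times\Sp(\bV_{r,b}).
\end{equation*}
\end{prop}

\begin{proof}
The algebra $\End(\bV_\R)$ of flat endomorphisms is a real Hodge structure. A flat endomorphism of type $(1,-1)$ has its image in the Hodge bundle, so it vanishes. All flat endomorphisms are thus of type $(0,0)$.

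Let $\varphi$ be one of them, extended by zero to $\bH_\R$, and let $\varphi^\dagger$ be its adjoint for the intersection form. By~\eqref{cubic}, we may move $\varphi$ from one argument of $c$ to another if we replace it with its adjoint. Doing this three times gives
\begin{equation*}
c(\varphi\alpha,\beta,\gamma)=c(\alpha,\varphi^\dagger\beta,\gamma)=c(\alpha,\beta,\varphi\gamma)=c(\varphi^\dagger\alpha,\beta,\gamma).
\end{equation*}
By~\eqref{cubic} again, the $(1,0)$-part of the image of $\varphi-\varphi^\dagger$ is stable under $\nabla$. It is therefore zero, and $\varphi=\varphi^\dagger$.

An algebra of self-adjoint endomorphisms is commutative. Being of type $(0,0)$, its elements are also self-adjoint for the Hodge metric, so $\End(\bV_\R)\simeq\R^r$. The corresponding summands $\bV_i$ are orthogonal, absolutely irreducible, and pairwise nonisomorphic.

For $\alpha\in H^0(K)$, let $\theta_\alpha$ be the endomorphism of type $(-1,1)$ of $H^1(C,\CC)$ induced by $\nabla_\alpha$. It annihilates all $G$-invariant tensors, because they form constant Hodge structures. Since $G$ is reductive, $\theta_\alpha$ belongs to its complex Lie algebra $\fg$. Let $\fg_i$ be the image of $\fg$ in $\mathfrak{sp}(W_i)$, where $W_i:=\bV_{i,b}\otimes\CC$. By the symmetry of $c$, the map
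\begin{equation*}
W_i\lra\fg_i,\qquad u\longmapsto\theta_{u^{1,0}}|_{W_i}
\end{equation*}
is in the first prolongation of $\fg_i$. The form $c$ vanishes whenever two of its arguments lie in different summands of $\bH_\R$. Hence, if this map were zero for all $b$, the Hodge bundle of $\bV_i$ would be flat. Cartan's theorem now gives $\fg_i=\mathfrak{sp}(W_i)$.

If two of the projections $\fg\to\fg_i$ had the same kernel, the two representations would be isomorphic, since all automorphisms of a symplectic Lie algebra are inner. The $\fg_i$ are therefore distinct simple factors of $\fg$, and $\fg$ is their product.
\end{proof}

The rest of this section is devoted to the following statement.

\begin{theo}\label{th:irreducible}
If $g\ge5$ and the general fiber of $p$ is neither trigonal nor a plane quintic, then $r=1$.
\end{theo}

We shrink $B$ so that no fiber is trigonal or a plane quintic, and so that either all fibers are hyperelliptic or none is.

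\subsection{Splitting the extension class}

\begin{lemm}\label{lem:support}
Let $H^0(K)=V\oplus V'$ be a decomposition such that $c(V,V',H^0(K))=0$ and $\dim(V')\ge3$. Let $D$ be the base divisor of $V'$. Then $\kappa(V)$ is contained in the kernel of
\begin{equation*}
H^1(K^{-1})\lra H^1(K^{-1}(D)).
\end{equation*}
If the fibers are hyperelliptic, we have moreover $\dim\kappa(V)\le\frac12\deg(D)$.
\end{lemm}

\begin{proof}
Assume first that $C$ is not hyperelliptic. Let $\varphi$ be the projector onto $V$ and set
\begin{equation*}
c_1(\alpha,\beta,\gamma):=c(\varphi\alpha,\varphi\beta,\varphi\gamma)=c(\varphi\alpha,\beta,\gamma).
\end{equation*}
The first expression shows that $c_1$ is a linear form on $\Sym^3H^0(K)$. The second shows that it vanishes on the product of any element of $H^0(K)$ with any quadric containing the canonical curve. By the theorems of Noether and Petri (\cite[Chapter~III]{acgh}), the canonical curve is projectively normal and its ideal is generated by quadrics. Hence $c_1$ comes from a class
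\begin{equation*}
e_1\in H^0(K^3)^\vee=H^1(K^{-2}).
\end{equation*}
Since products of canonical forms span $H^0(K^2)$, this class satisfies
\begin{equation}\label{e1}
\alpha e_1=\kappa(\alpha)\quad\text{for }\alpha\in V,\qquad\beta e_1=0\quad\text{for }\beta\in V'.
\end{equation}

Consider the extension $0\to K^{-1}\to E_1\to K\to0$ defined by $e_1$. By~\eqref{e1}, the space $V'$ lifts to $H^0(E_1)$. The determinant of $E_1$ is trivial. If two of its sections had a nonzero wedge product, $E_1$ would therefore be trivial, contrary to $h^0(E_1)\ge3$. The lifts thus generate a subsheaf of rank~$1$, which maps isomorphically onto $K(-D)$. The extension splits over $K(-D)$, which means that $e_1$ maps to zero in $H^1(K^{-2}(D))$. We conclude with the first equality in~\eqref{e1}.

Assume now that $C$ is hyperelliptic. Then $H^0(K)=H^0(\PP^1,\cO(g-1))$ and $D$ is the pullback of a divisor $D_0$ on $\PP^1$. The Koszul complex of two elements of $V'$ whose common zeroes are exactly $D_0$ shows that
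\begin{equation*}
V'\cdot H^0(K)=H^0(\PP^1,\cO(2g-2)(-D_0)).
\end{equation*}
This is the invariant part of $H^0(K^2(-D))$ and it has codimension $\deg(D_0)$ in the invariant part of $H^0(K^2)$. The elements of $\kappa(V)$ vanish on it by hypothesis. They also vanish on the antiinvariant part of $H^0(K^2)$, since all fibers are hyperelliptic. Both assertions follow by Serre duality.
\end{proof}

\subsection{The Castelnuovo--de Franchis argument}

The next lemma is a form of the tubular Castelnuovo--de Franchis theorem of Gonz\'alez-Alonso, Stoppino, and Torelli (\cite{gst}). We prove the version we need.

\begin{lemm}\label{lem:cdf}
Let $Y\to\Delta$ be a smooth family of projective curves $C_s$ over a disc and let $V'$ be a flat subbundle of rank $h\ge2$ of its Hodge bundle. Assume that the base divisor $D_s$ of $V'_s$ has constant degree and that the Kodaira--Spencer class $\xi_s$ maps to zero in $H^1(C_s,K_{C_s}^{-1}(D_s))$ for all $s$.

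Then there is a finite morphism $\pi_0\colon C_0\to\Gamma$ to a smooth curve such that $V'_0\subset\pi_0^*H^0(\Gamma,K_\Gamma)$. If $\xi_0\ne0$, this morphism is ramified.
\end{lemm}

\begin{proof}
The $D_s$ form a relative divisor $\cD$. Since $K_{C_s}^{-1}(D_s)$ has negative degree, its first cohomology groups form a vector bundle on $\Delta$. The hypothesis therefore implies that the inclusion of $\Omega^1_{Y/\Delta}(-\cD)$ in $\Omega^1_{Y/\Delta}$ lifts to $\Omega^1_Y$. Let $\omega_1,\dots,\omega_h$ be the images under this lift of a flat basis of $V'$. They satisfy $\omega_i\wedge\omega_j=0$. As in the proof of Proposition~\ref{prop:closed}, each of them differs from a closed form by the pullback of a holomorphic $1$-form on $\Delta$. They are therefore closed.

Write $\omega_2=u\omega_1$, where $u$ is meromorphic and nonconstant on $C_0$. Then $du\wedge\omega_1=0$, so that $\omega_j=v_j\,du$, where the $v_j$ are meromorphic and $dv_j\wedge du=0$. Near a general point of $C_0$, the $v_j$ are thus functions of $u$ alone. It follows that the closure of the image of $C_s$ by $(u,v_1,\dots,v_h)$ does not depend on $s$ near $0$. Let $\Gamma$ be its smooth projective model, let $\pi\colon Y\dra\Gamma$ be the induced meromorphic map, and let $\pi_0$ be its restriction to $C_0$.

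The rational forms $v_j\,du$ on $\Gamma$ pull back to a basis of $V'_0$, hence they are regular. In particular, $\Gamma$ is not rational and $\pi$ is holomorphic. If $\pi_0$ is \'etale, the map $\pi_0^*K_\Gamma\to\Omega^1_Y|_{C_0}$ splits the cotangent sequence of $C_0$ in $Y$, so that $\xi_0=0$.
\end{proof}

\subsection{Irreducibility}

\begin{proof}[Proof of Theorem~\textup{\ref{th:irreducible}}]
Assume $r\ge2$ and let $\bV_1$ be a summand of smallest rank. Let $V$ be the Hodge bundle of $\bV_1$ and let $V'$ be that of its orthogonal complement in $\bH_\R$. The rank $h$ of $V'$ satisfies $h\ge g/2$, hence $h\ge3$. By~\eqref{cubic}, we have $c(V,V',H^0(K))=0$.

Since $V$ is not flat, $c$ does not vanish identically on it. Outside a proper analytic subset of $B$, we therefore have $\kappa(V_b)\ne0$, and the base divisor of $V'_b$ has locally constant degree. Near such a point~$b$, choose a holomorphic vector field $w$ with values in $V$ such that $\kappa(w_b)\ne0$. By~\eqref{cubic}, the bundle $V'$ is flat along the integral curve of $w$ through~$b$.

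By Lemma~\ref{lem:support}, we may apply Lemma~\ref{lem:cdf} to this curve. We obtain a ramified cover $\pi\colon C\to\Gamma$ with $V'_b\subset\pi^*H^0(\Gamma,K_\Gamma)$. Its degree is at least $2$ and its ramification divisor $R$ has positive even degree. Hence
\begin{equation*}
2g-2=\deg(\pi)(2g(\Gamma)-2)+\deg(R)\ge2(2h-2)+2\ge2g-2.
\end{equation*}
Equality holds throughout. Thus $g=2h$, the map $\pi$ is a double cover with two ramification points, and $V'_b=\pi^*H^0(\Gamma,K_\Gamma)$. In particular, the base divisor of $V'_b$ is $R$. The covering involution acts by $1$ on $V'_b$ and by $-1$ on its hermitian orthogonal $V_b$.

Since $\bV_1$ has smallest rank, the equality $g=2h$ forces $\bH_\R=\bV_1\oplus\bV_2$, with summands of equal rank. We may then exchange the roles of $V$ and $V'$. For $b$ general, this gives a second involution of $C$, and the product of the two involutions acts by $-1$ on $H^0(K)$. The fibers are therefore hyperelliptic.

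The base divisors of $V_b$ and $V'_b$ both have degree $2$. By the last assertion of Lemma~\ref{lem:support}, the spaces $\kappa(V_b)$ and $\kappa(V'_b)$ have dimension at most $1$. Hence $\dim\Ker(\kappa)\ge g-2\ge3$, which contradicts Lemma~\ref{lem:bb}.
\end{proof}

\begin{rema}\label{rem:conics}
Some lower bound on $g$ is necessary. The union of three smooth conics of a general pencil is a sextic with four ordinary triple points. The minimal resolution of the double plane branched along it is a K3 surface $S$, and the preimages of general lines fill a dense subset of a component of $\Sev_2(S)$.

On a line $L$, the six branch points form three fibers of the double cover from $L$ to the pencil of conics. The Jacobian of the preimage of $L$ is therefore isogenous to a product of two elliptic curves. Each of them is the double cover of the pencil branched at the three given conics and at one of the two conics tangent to $L$. Both factors vary with $L$.
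\end{rema}

\section{Trigonal curves}\label{sec:trigonal}

We keep the notation of Section~\ref{sec:k3}. The method of Section~\ref{sec:fixed} also shows that a trigonal pencil comes from the Stein factorization.

\begin{prop}\label{prop:trigonal}
Assume that $g\ge8$ and that the general fiber of $p$ is trigonal. After shrinking $B$, there is a rational function on $S'$ that induces the trigonal pencil on the general fiber.
\end{prop}

\begin{proof}
After shrinking $B$, there is a morphism $t\colon\cC\to\PP^1$ of degree $3$ on each fiber. Set $A:=t^*\cO(1)|_C$. The canonical curve is a trisection of the scroll $X=\PP(\cT)$, where
\begin{equation*}
\cT=\cO(m_1)\oplus\cO(m_2),\qquad m_1+m_2=g-2,\qquad H^0(\PP^1,\cT)=H^0(K),
\end{equation*}
and $t_*\cO_C=\cO\oplus\cT^\vee(-2)$. Maroni's inequality $m_i\ge(g-4)/3$ (\cite{maroni}) gives $m_i\ge2$. In particular, $H^0(A^2)=H^0(\PP^1,\cO(2))$.

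The multiplication
\begin{equation}\label{mult}
H^0(K)\otimes H^0(K\otimes A^{-2})\lra H^0(K^2\otimes A^{-2})
\end{equation}
is surjective. Indeed, $H^0(\cT)\otimes H^0(\cT(-2))$ surjects onto $H^0((\Sym^2\cT)(-2))$ because $m_i\ge2$. The latter space surjects onto the target of~\eqref{mult}, because a line bundle on $X$ of degree $-1$ on the rulings has no cohomology.

The differential $\rho\colon A^{-2}\to K$ of $t|_C$ lifts to the map $dt\colon A^{-2}\to\Omega^1_\cC|_C$. By~\eqref{diag}, we get $w\rho e=0$ in $H^1(A^2)$ for all $w\in H^0(K)$. The surjectivity of~\eqref{mult} then implies $\rho e=0$ in $H^1(K^{-1}\otimes A^2)$. Hence $\rho$ lifts to $E$. Since $K^{-1}\otimes A^2$ has negative degree, the lift is unique and depends algebraically on $b$. It differs from $dt$ by an element of $T_{B,b}^\vee\otimes H^0(A^2)$. There are therefore $1$-forms $\nu_0,\nu_1,\nu_2$ on $B$ such that
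\begin{equation*}
\tau:=dt+\nu,\qquad\text{where}\quad\nu:=\nu_0+\nu_1t+\nu_2t^2,
\end{equation*}
vanishes on the fibers of $F$.

We claim that the Riccati equation $\tau=0$ on $B\times\PP^1$ is integrable. We have
\begin{equation*}
d\tau=\Omega+\tau\wedge\partial_t\nu,\qquad\text{where}\quad\Omega:=d_B\nu-\nu\wedge\partial_t\nu
\end{equation*}
is a polynomial of degree at most $2$ in $t$ whose coefficients are $2$-forms on $B$. The form $\Omega$ vanishes on the fibers of $F$. By~\eqref{hyperplane}, we get $\Omega_b(t)\wedge\eta_x=0$ for the three points $x$ over a general value of $t$. These three linear forms span the plane $\cT_t^\vee\subset H^0(K)^\vee$. Hence $\Omega_b$ is a section of $(\bigwedge^2\cT^\vee)(2)=\cO(4-g)$, and it vanishes. This proves the claim.

Over a ball in $B$, there is thus a holomorphic map $\gamma$ to $\PGL_2(\CC)$ such that $t':=\gamma(t)$ is locally constant on the fibers of $F$. It remains to show that $t'$ is algebraic. Choose general points $x_0,\dots,x_3$ on a fiber $C_b$. Near $x_0$, write $t'=u\circ F$, where $u$ is a holomorphic germ on $S$. Let $B'$ be the component through $(x_1,x_2,x_3)$ of the fiber of the map
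\begin{equation*}
\cC\times_B\cC\times_B\cC\lra S^3,
\end{equation*}
which is a submersion at that point. The tangent space to $B'$ maps onto $H^0(K(-x_1-x_2-x_3))$, which is nonzero. Hence $\cC\times_BB'\to S$ is a submersion at the point defined by $x_0$.

The function $t'$ is constant along each of the three tautological sections over $B'$. On $\cC\times_BB'$, it is therefore a fixed M\"obius transform of the cross-ratio of $t$ with its values on these sections, hence a rational function. It follows that $u$ is algebraic, and so are $t'$ and $\gamma$. After shrinking $B$, the function $t'$ is rational on $\cC$ and algebraic over $\CC(S)$. It belongs to $\CC(S')$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
Take for $S'$ the minimal model of the Stein factorization. The first assertion follows from Theorem~\ref{fixed} and Lemma~\ref{lem:stein}. Part (a) follows from Proposition~\ref{prop:product} and Theorem~\ref{th:irreducible}.

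For part (b), shrink $B$ as in Proposition~\ref{prop:trigonal}. The rational function that it provides defines a pencil on $S'$ without fixed components. Let $M$ be a member. Since $F'$ is a submersion, the general curve $C':=F'(C_b)$ avoids the base points, so that $M\cdot C'=3$. As $C'^2\ge2g-2\ge14$, the Hodge index theorem gives $M^2=0$. The pencil thus defines a morphism $S'\to\PP^1$.

If $S'$ were an abelian surface, this morphism would factor through an elliptic curve. The map $C\to\PP^1$, of degree $3$, would then be a composition of two maps of degrees at least $2$, which is absurd. Hence $S'$ is an elliptic K3 surface and $C$ is a trisection. Since $S'$ dominates $S$, the latter is also a K3 surface. Their rational transcendental Hodge structures are irreducible, hence isomorphic under pullback. The two surfaces therefore have the same Picard number, which is at least $2$.
\end{proof}

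\begin{proof}[Proof of Corollary~\textup{\ref{cor:simple}}]
Let $P$ be an abelian variety with first rational cohomology $H^1(C,\Q)_\van$. At a very general point of $\Sigma$, every Hodge class in $\End(H^1(C,\Q))$ has a finite monodromy orbit, hence is fixed by $G$ (see~\cite{andre}). By Theorem~\ref{main}(a), every endomorphism of $P$ commutes with the full symplectic group, so it is a scalar.

If a K3 surface $S$ is dominated by an abelian surface, its transcendental lattice has rank at most $5$, and its Picard number is at least $17$. This proves the second assertion. The last one follows from Theorem~\ref{main}(b), since plane quintics have genus $6$.
\end{proof}

\begin{thebibliography}{CFGK}

\bibitem[An]{andre} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

\bibitem[ACGH]{acgh} E. Arbarello, M. Cornalba, P. Griffiths, and J. Harris, \emph{Geometry of algebraic curves, I}, Grundlehren Math. Wiss. \textbf{267}, Springer, 1985.

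\bibitem[Ba]{bakker} B. Bakker, \emph{A short proof of a conjecture of Matsushita}, arXiv:2209.00604.

\bibitem[BL]{blc} A. Bruno and M. Lelli-Chiesa, \emph{Irreducibility of Severi varieties on K3 surfaces}, arXiv:2112.09398.

\bibitem[CD]{cd} F. Catanese and M. Dettweiler, \emph{Answer to a question by Fujita on variation of Hodge structures}, Adv. Stud. Pure Math. \textbf{74} (2017), 73--102.

\bibitem[CG]{cg} X. Chen and F. Gounelas, \emph{Curves of maximal moduli on K3 surfaces}, Forum Math. Sigma \textbf{10} (2022), arXiv:2007.01735.

\bibitem[CFGK]{cfgk} C. Ciliberto, F. Flamini, C. Galati, and A. L. Knutsen, \emph{Moduli of nodal curves on K3 surfaces}, Adv. Math. \textbf{309} (2017), 624--654.

\bibitem[CvG]{cvg} C. Ciliberto and G. van der Geer, \emph{On the Jacobian of a hyperplane section of a surface}, in Classification of irregular varieties (Trento, 1990), Lecture Notes in Math. \textbf{1515}, Springer, 1992, 33--40.

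\bibitem[De]{debarre} O. Debarre, \emph{Higher-dimensional algebraic geometry}, Universitext, Springer, 2001.

\bibitem[DS]{ds} T. Dedieu and E. Sernesi, \emph{Equigeneric and equisingular families of curves on surfaces}, Publ. Mat. \textbf{61} (2017), 175--212.

\bibitem[D1]{hodge} P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[D2]{weil} P. Deligne, \emph{La conjecture de Weil, I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem[DM]{dm} R. Donagi and E. Markman, \emph{Cubics, integrable systems, and Calabi--Yau threefolds}, Israel Math. Conf. Proc. \textbf{9} (1996), 199--221.

\bibitem[GST]{gst} V. Gonz\'alez-Alonso, L. Stoppino, and S. Torelli, \emph{On the rank of the flat unitary summand of the Hodge bundle}, Trans. Amer. Math. Soc. \textbf{372} (2019), 8663--8677.

\bibitem[Gr]{green} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984), 125--171.

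\bibitem[KN]{kn} S. Kobayashi and T. Nagano, \emph{On filtered Lie algebras and geometric structures, I and III}, J. Math. Mech. \textbf{13} (1964), 875--907, and \textbf{14} (1965), 679--706.

\bibitem[Ko]{kollar} J. Koll\'ar, \emph{The Lefschetz property for families of curves}, arXiv:1403.2670.

\bibitem[La]{lazarsfeld} R. Lazarsfeld, \emph{A sampling of vector bundle techniques in the study of linear series}, in Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989, 500--559.

\bibitem[Ma]{maroni} A. Maroni, \emph{Le serie lineari speciali sulle curve trigonali}, Ann. Mat. Pura Appl. \textbf{25} (1946), 343--354.

\bibitem[No]{nori} M. V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 305--344.

\bibitem[Vo]{voisin} C. Voisin, \emph{Torsion points of sections of Lagrangian torus fibrations and the Chow ring of hyper-K\"ahler manifolds}, in Geometry of moduli, Abel Symp. \textbf{14}, Springer, 2018, 295--326.

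\end{thebibliography}

\end{document}
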